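\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}
\newcommand{\FA}{\ensuremath{\mathrm{FIXP}_a}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Complexity of Leontief and CES Markets\\ under the Standard Sufficiency Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garg, Mehta, Vazirani and Yazdanbod proved FIXP-hardness for Leontief exchange markets, using instances that violate the conditions under which equilibria are known to exist and to be computable in FIXP. We obtain completeness results under the standard conditions.
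\begin{enumerate}
\item Computing an exact equilibrium of a Leontief exchange market is FIXP-complete when all endowments and utility coefficients are positive, even if they all lie arbitrarily close to $1$.
\item For every fixed rational $\rho<-1$, approximating an exact equilibrium of a strongly connected CES exchange market with parameter $\rho$ to a given number of bits is \FA-complete. This covers every rational parameter outside the range of the known convex programs.
\item For both kinds of market, deciding whether there is more than one equilibrium is \ER-complete.
\end{enumerate}
\end{abstract}

\section{Introduction}

A market need not have an equilibrium, so the problem of computing one is posed for markets that satisfy a sufficiency condition. The classical condition, due to Arrow and Debreu \cite{AD}, asks for continuous, quasi-concave, non-satiated utilities and strictly positive endowments. For utilities with constant elasticity of substitution (CES), the customary condition is strong connectivity \cite{Max,CPY}.

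Garg, Mehta, Vazirani and Yazdanbod \cite{GMVY} encoded any bounded system of polynomial equations in the equilibrium prices of a Leontief exchange market, and deduced FIXP-hardness. Their markets have an equilibrium only if the encoded system has a solution. As they point out, and as is noted again in \cite{FHHH}, this does not combine with the membership results to give FIXP-completeness under a natural condition. They also ask for the complexity of deciding uniqueness of equilibrium, and for FIXP-hardness under CES utilities.

We close the first gap. Call a Leontief market \emph{positive} if every agent owns and requires a positive amount of every good. Such markets satisfy the Arrow-Debreu conditions. We show that their equilibria reproduce exactly the solutions of any quadratic fixed point problem on a cube (Theorem~\ref{thm:main}), which gives FIXP-completeness. They also reproduce the solutions of any system considered in \cite{GMVY}, together with one extra equilibrium. The extra equilibrium cannot be avoided when the system is infeasible, and it shows that deciding non-uniqueness is \ER-complete.

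Leontief utilities are the limit of CES utilities as $\rho\to-\infty$, and we go on to treat every rational $\rho<-1$. The problem called CES in \cite{CPY} asks for prices within distance $2^{-b}$ of an exact equilibrium. We prove that it is complete for \FA, the discrete counterpart of FIXP, for each such $\rho$ (Theorem~\ref{thm:ces}). Non-uniqueness is again \ER-complete (Theorem~\ref{thm:cesmult}). We do not prove FIXP-hardness of the real-valued CES problem under separable linear reductions. Section~\ref{sec:disc} shows that the exact correspondence available for Leontief markets is impossible for finite $\rho$.

\subsection{Previous results on computability of market equilibria}

For Leontief exchange markets, \cite{CSVY} proved PPAD-hardness, and NP-hardness of deciding whether there are several equilibria. Membership in FIXP is known under sufficiency conditions for piecewise-linear concave (PLC) utilities \cite{GMV} and for more general concave utilities \cite{FHHH}.

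CES markets with $\rho\ge-1$ have convex formulations (see \cite{CMPV,CPY}), whereas for $\rho<-1$ the equilibria can be disconnected \cite{Gj}. In the latter range, Chen, Paparas and Yannakakis \cite{CPY} proved that clearing the market approximately is PPAD-complete. They also placed the problem CES in FIXP. FIXP-completeness has recently been shown for Hylland-Zeckhauser equilibria \cite{LTY} and for several auction models \cite{Shi}; the latter paper lists the CES case as open.

\subsection{Technical contributions}

The gadgets of \cite{GMVY} enforce an equation by having no equilibrium when it fails, which a positive market cannot do. We prescribe the excess demand instead. Adding a multiple of a Leontief agent's requirement vector to her endowment does not change her excess demand, so endowments behave as if they could have either sign. This is in the spirit of Mantel's theorem on homothetic economies \cite{Man}. Four agents per good then give division and maximum exactly. Shimizu \cite{Shi} also uses division as the source of nonlinearity.

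For CES markets, we show that agents who trade two goods can produce any Taylor polynomial as their excess demand. This rests on an integral identity that requires $\rho<-1$, and it refines the non-monotone two-good markets of \cite{Gj,CPY}. Gauss-Radau quadrature of the same identity gives a submarket that is flat near equal prices but excludes all distant equilibria. We then compute at a doubly exponentially small scale, where Taylor errors are negligible. Computing at such scales is a known device \cite{MS}, as is passing from extremely accurate almost-solutions to nearby exact ones \cite{EY}. The difficulty here is that the market must generate the scale itself, without acquiring spurious equilibria.

\medskip\noindent{\bf Organization.} Sections~\ref{sec:model} and~\ref{sec:nash} define the markets and the source problems. Section~\ref{sec:leon} treats Leontief markets and Section~\ref{sec:ces} treats CES markets.

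\medskip\noindent{\bf Notation.} We write $[n]=\{1,\dots,n\}$ and $a^+=\max(a,0)$. The all-ones vector is $\one$ and the $j$th unit vector is $\one_j$. Input polynomials are lists of monomials with rational coefficients.

\section{The Arrow-Debreu Market Model}\label{sec:model}

An exchange market has goods $0,1,\dots,M$ and finitely many agents. Agent $i$ has a rational endowment $W_i\ge0$ and a utility function $U_i$. A nonzero price vector $p\ge0$ is an \emph{equilibrium} if the agents can be given optimal affordable bundles so that no good is over-demanded and every good with positive price is sold out. Proportional price vectors are identified. In computational problems prices are normalized to lie in the unit simplex $\Delta$.

\subsection{Leontief utility function}

Here $U_i(\xi)=\min\{\xi_j/A_{ij}:A_{ij}>0\}$ for a rational vector $A_i\ge 0$. In a positive market the excess demand
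\begin{equation}\label{eq:Z}
Z(p)=\sum_i\Big(\frac{W_i\cdot p}{A_i\cdot p}\,A_i-W_i\Big)
\end{equation}
is defined on all of $\Delta$, and $p$ is an equilibrium if and only if $Z(p)\le0$. Since $p\cdot Z(p)=0$, this is equivalent to
\begin{equation}\label{eq:argmax}
p_j>0\ \Longrightarrow\ Z_j(p)=\max_k Z_k(p).
\end{equation}

\subsection{CES utility function}

Fix a rational $\rho<-1$. In a \emph{$\rho$-CES market}, $U_i(\xi)=(\sum_{j:A_{ij}>0}A_{ij}\xi_j^\rho)^{1/\rho}$ with rational $A_i\ge0$. Agent $i$ \emph{wants} good $j$ if $A_{ij}>0$. At positive prices she divides her income among the goods in proportion to
\[
A_{ij}^{1/(1-\rho)}p_j^{\,r},\qquad\text{where } r=\frac{\rho}{\rho-1}\in\Big(\frac12,1\Big).
\]
The market is \emph{strongly connected} if the graph on goods, with an arc $j\to k$ whenever some agent owns $j$ and wants $k$, is strongly connected. Equilibria then exist and have positive prices \cite{Max,CPY}. We write $f_j(p)$ for $p_j$ times the excess demand of good $j$. As $\sum_jf_j=0$, a positive $p$ is an equilibrium if and only if $f_j(p)=0$ for all $j\ge1$.

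\section{3-Player Nash Equilibrium and Box Problems}\label{sec:nash}

A \emph{box problem} on $[a,b]^n$ is given by a continuous map $g:\R^n\to\R^n$. A \emph{solution} is a point $y\in[a,b]^n$ such that, for all $i$,
\[
g_i(y)>0\Rightarrow y_i=b,\qquad g_i(y)<0\Rightarrow y_i=a .
\]
Equivalently, $y$ is the projection of $y+g(y)$ onto the cube. We may scale $g$ by a positive number and change the interval affinely.

\begin{lemma}\label{lem:nash}
From a 3-player game one can compute in polynomial time a quadratic box problem on a unit cube whose solutions, projected onto some coordinates and doubled, are exactly the Nash equilibria.
\end{lemma}
\begin{proof}
Let each player have $n$ strategies and payoffs in $[0,1]$. Use variables $y_{is}$ and $\lambda_i$, for player $i$ and strategy $s$. Let $\pi_{is}(y)$ be the bilinear expression for the payoff of $s$ against the other players' vectors, and put
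\[
g_{y_{is}}=\frac13+\frac{\pi_{is}(y)}{3n^2}-\lambda_i,\qquad g_{\lambda_i}=\sum_sy_{is}-\frac12 .
\]
On the cube, the first two terms of $g_{y_{is}}$ sum to a number in $[1/3,2/3]$. At a solution, $\sum_sy_{is}>1/2$ would force $\lambda_i=1$ and then all $y_{is}=0$. Likewise $\sum_sy_{is}<1/2$ would force all $y_{is}=1$. So the sum is $1/2$, and $g_{y_{is}}\le0$ with equality when $y_{is}>0$. Thus $2y$ is a Nash equilibrium. Conversely, a Nash equilibrium $2y$ gives a solution on choosing $\lambda_i$ so that $\max_sg_{y_{is}}=0$.
\end{proof}

\subsection{The classes FIXP and \FA}

FIXP \cite{EY} consists of the real-valued search problems that reduce to finding a fixed point of a self-map of a polytope, given by a circuit over $+,-,\times,/,\max,\min$. The reductions are \emph{separable linear}: each output coordinate is recovered as a rational affine function of one coordinate of the solution. The \emph{strong approximation} version of a problem asks, given $b$ in unary, for a rational point within $\ell_\infty$-distance $2^{-b}$ of an exact solution. The class \FA{} consists of the discrete search problems that reduce in polynomial time to strong approximation of a problem in FIXP.

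\begin{theorem}[\cite{EY}]\label{thm:EY}
Computing a Nash equilibrium of a 3-player game is FIXP-complete, and its strong approximation version is \FA-complete.
\end{theorem}

\subsection{Existential theory of the reals}

The class \ER{} consists of the problems that reduce in polynomial time to deciding existential sentences over $\R$. Deciding whether a system of quadratic equations has a solution in $[0,1]^n$ is \ER-complete \cite{SS}; see also \cite[Section 3]{GMVY}. We also need the following consequence of quantifier elimination.

\begin{lemma}\label{lem:gap}
Let $I\subseteq\R$ be defined by a first-order formula of length $N\ge2$, with a bounded number of quantifier blocks and rational polynomials of bounded degree. If $I$ contains some interval $(0,\delta_0)$, then it contains $(0,2^{-2^{N^c}}]$, where $c$ depends only on the two bounds.
\end{lemma}
\begin{proof}
By \cite[Theorem 14.16]{BPR}, $I$ has a quantifier-free description by integer polynomials whose degrees and coefficient bit sizes are $2^{N^{O(1)}}$. Boundary points of $I$ are roots of nonzero polynomials among these, and Cauchy's bound applies to the positive roots.
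\end{proof}

\section{Multivariate Polynomials to Leontief Exchange Market}\label{sec:leon}

\subsection{Preprocessing}

A \emph{division system} consists of polynomials $G_j(x)=\alpha_j(x)+x_j\beta_j(x)$, $j\in[M]$, where $\alpha_j,\beta_j$ are affine functions on $\R^M$. A \emph{solution} is a point $x\ge0$ with $G_j(x)\le0$ and $x_jG_j(x)=0$ for all $j$. The system is \emph{$N$-bounded} if every $x\ge0$ with $x_jG_j(x)\ge0$ for all $j$ satisfies $\sum_jx_j<N$.

\begin{lemma}\label{lem:div}
From a quadratic box problem on $[0,1]^n$ one can compute in polynomial time an integer $N$ and an $N$-bounded division system whose solutions project bijectively onto those of the box problem.
\end{lemma}
\begin{proof}
Use variables $y_k,s_k,w_k,z_{kl}$ for $k,l\in[n]$. Let $\ell_k(y,z)$ be the affine function obtained from $y_k+g_k(y)$ by replacing each monomial $y_iy_l$ with $1+y_i-y_l-2z_{il}$. Put
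\begin{align*}
G_{y_k}&=1-s_k-y_k, & G_{w_k}&=1-y_k-w_k(1+y_k),\\
G_{s_k}&=1-\ell_k-s_k, & G_{z_{kl}}&=1-y_l-z_{kl}(1+w_k).
\end{align*}
In each case $-\beta_j\ge1$ on the nonnegative orthant. So $x_jG_j\ge0$ gives $x_j\le\alpha_j^+$. This bounds $y,w,z$ by $1$, and bounds $s_k$ by $1$ plus the sum of the absolute coefficients of $\ell_k$. These bounds determine $N$.

Solutions are characterized by $x_j=\alpha_j^+/(-\beta_j)$ for all $j$. They therefore satisfy $y\in[0,1]^n$ and
\[
w_k=\frac{1-y_k}{1+y_k},\qquad z_{kl}=\frac{(1-y_l)(1+y_k)}2,\qquad \ell_k=y_k+g_k(y).
\]
The remaining equations are $s_k=(1-\ell_k)^+$ and $y_k=(1-s_k)^+$. They determine $s_k$ and say that $y_k$ is the projection of $\ell_k$ onto $[0,1]$.
\end{proof}

\subsection{Market construction}

\begin{lemma}\label{lem:leon}
Given an $N$-bounded division system and a rational $\gamma\in(0,1/2]$, one can construct in polynomial time a Leontief market with all $A_{ij},W_{ij}\in[1-\gamma,1+\gamma]$ such that $p\mapsto x=N(p_1,\dots,p_M)$ maps its equilibria in $\Delta$ bijectively onto the solutions of the system.
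\end{lemma}
\begin{proof}
Every rational affine function $\ell(x)$ equals $v\cdot p$ on $\Delta$ for a rational vector $v$. For $j\in[M]$, $|\tau|<1$ and a small $\eta>0$, let $S(j,\tau,\ell)$ consist of two agents with
\[
A=\one+\tau\one_j,\quad W=A+\eta v,\qquad\text{and}\qquad A'=\one,\quad W'=\one-\eta v .
\]
By \eqref{eq:Z}, their total excess demand is
\[
\eta\,\ell(x)\Big(\frac{\one+\tau\one_j}{1+\tau p_j}-\one\Big).
\]
They contribute $\eta\tau\ell(x)/(1+\tau p_j)$ to $Z_j-Z_0$, and nothing to $Z_k-Z_0$ for $k\ne j$.

Set $\tau=\gamma/2$. For each $j$ include $S(j,\tau,\ell_j)$ and $S(j,-\tau,\ell'_j)$, where $\ell_j-\ell_j'=\alpha_j$ and $\ell_j+\ell_j'=-N\beta_j/\tau$. Choose a rational $\eta>0$ with $\eta\|v\|_\infty\le\gamma/2$ for all the vectors $v$ used. All entries then lie in the required interval, and on the whole of $\Delta$,
\[
Z_j(p)-Z_0(p)=\eta\tau\Big(\frac{\ell_j}{1+\tau p_j}-\frac{\ell'_j}{1-\tau p_j}\Big)=\frac{\eta\tau}{1-\tau^2p_j^2}\,G_j(x).
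\]

Let $p$ be an equilibrium. By \eqref{eq:argmax}, $x_jG_j(x)\ge0$ for all $j$, so $\sum_jx_j<N$ and $p_0>0$. Hence $Z_0$ is maximal, $G(x)\le0$, and $x$ is a solution. Conversely, a solution $x$ has $\sum_jx_j<N$, so it comes from a unique $p\in\Delta$, and this $p$ satisfies \eqref{eq:argmax}.
\end{proof}

\subsection{Results}

The two lemmas give the main theorem.

\begin{theorem}\label{thm:main}
Given a quadratic box problem on $[0,1]^n$ and a rational $\gamma\in(0,1/2]$, one can construct in polynomial time an integer $N$ and a Leontief exchange market with all $A_{ij},W_{ij}\in[1-\gamma,1+\gamma]$ such that $p\mapsto N(p_1,\dots,p_n)$ is a homeomorphism from its equilibria in $\Delta$ onto the solutions of the box problem.
\end{theorem}

\begin{theorem}\label{thm:fixp}
Computing an equilibrium of a positive Leontief exchange market is FIXP-complete. For every fixed $\gamma>0$, this remains true when all entries lie in $[1-\gamma,1+\gamma]$.
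\end{theorem}
\begin{proof}
Hardness follows from Lemma~\ref{lem:nash} and Theorems~\ref{thm:EY} and~\ref{thm:main}. For membership, use the standard self-map $p_j\mapsto(p_j+Z_j^+)/(1+\sum_kZ_k^+)$ of $\Delta$. Its fixed points satisfy $Z_j^+=p_j\sum_kZ_k^+$. Multiplying by $Z_j$ and summing gives $\sum_j(Z_j^+)^2=0$. So the fixed points are exactly the equilibria.
\end{proof}

As in \cite{GMVY}, preferences can be moved into firms by a reduction of Garg and Vazirani \cite{GV}. A small adjustment keeps the endowments positive.

\begin{corollary}
Computing an equilibrium is FIXP-hard for Arrow-Debreu markets with linear utilities, Leontief production and strictly positive endowments.
\end{corollary}
\begin{proof}
Take the market of Lemma~\ref{lem:leon}, and let it have $d$ agents. For each agent $i$ add a new good, the only one she values, and a firm that makes a unit of it from the bundle $A_i$. Give agent $i$ an amount $1/(8d)$ of every new good, and the bundle $W_i-\frac1{8d}\sum_kA_k\ge\frac5{16}\one$ of old goods. Ownership of the firms is irrelevant, as profits are zero.

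At an equilibrium the price $\pi_i$ of the $i$th new good satisfies $0<\pi_i\le A_i\cdot p$, where $p$ lists the old prices. Agent $i$ therefore demands at least $\frac5{16}/\frac32>\frac18$ units, which exceeds the initial stock. So firm $i$ operates and $\pi_i=A_i\cdot p$. Her income is then $W_i\cdot p$, and the clearing conditions for the old goods become $Z(p)\le0$. Finally $\sum_iA_i=d\one$, so renormalizing prices multiplies $p$ by the constant $d+1$.
\end{proof}

Now let $F$ be a system of polynomial equations with rational lower and upper bounds on every variable, with degrees in unary, as in \cite{GMVY}.

\begin{theorem}\label{thm:mult}
From $F$ one can construct in polynomial time a positive Leontief market with a distinguished equilibrium, whose other equilibria are in one-to-one correspondence with the solutions of $F$. Deciding whether a positive Leontief market has more than one equilibrium is \ER-complete.
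\end{theorem}
\begin{proof}
Introduce variables for products and rescale, so that $F$ becomes a system of quadratic equations $F_k(y)=0$ on $[0,1]^n$. Add a variable with the equation that it equals $1$, so that $y=0$ is not a solution. Consider the box problem with further variables $a_k,b_k\in[0,1]$ and
\[
g_{a_k}=F_k(y)-a_k,\qquad g_{b_k}=-F_k(y)-b_k,\qquad g_{y_i}=-y_i\sum_k(a_k+b_k).
\]
At a solution, $a_k$ and $b_k$ are the projections of $F_k(y)$ and $-F_k(y)$ onto $[0,1]$. Either they all vanish and $y$ solves $F$, or $y=0$. Each such $y$ extends to exactly one solution. Apply Theorem~\ref{thm:main}. The decision problem is in \ER{} because it asks for two distinct points of $\Delta$ with $Z\le0$.
\end{proof}

\section{Multivariate Polynomials to CES Exchange Market}\label{sec:ces}

Throughout this section $\rho<-1$ is a fixed rational, and box problems are on $[-1,1]^n$. For $0\le\delta\le1$, a \emph{$\delta$-solution} is a point $y$ with $|y_i|\le1+\delta$ and
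\[
g_i(y)>\delta\Rightarrow y_i\ge1-\delta,\qquad g_i(y)<-\delta\Rightarrow y_i\le-1+\delta
\]
for all $i$. These points form compact sets that decrease to the set of solutions as $\delta\to0$.

\subsection{Preprocessing}

CES demand is analytic, so we first replace the box conditions by polynomial equations that tolerate noise. Given $L\ge2$, use variables $z_{i,l}$ for $i\in[n]$ and $0\le l\le2L+4$. Write $y_i=z_{i,2L+4}$, and define
\begin{equation}\label{eq:Q}
Q_{i,l}(z)=\begin{cases}
g_i(y)-z_{i,0}, & l=0,\\
z_{i,l-1}-z_{i,l}^3, & 1\le l\le L,\\
2z_{i,l-1}-(1+z_{i,l-1}^2)z_{i,l}, & L<l\le 2L+4 .
\end{cases}
\end{equation}

\begin{lemma}\label{lem:smooth}
Suppose that $|g_i|\le1$ on $[-2,2]^n$ for all $i$. Let $\delta=2^{-2^L}$ and $0\le\eta\le2^{-12}\delta^2$. Let $z$ be a real vector such that, for every index $k$,
\[
|Q_k(z)-D_kz_k|\le\eta\quad\text{for some }0\le D_k\le\eta z_k^8 .
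\]
Then $y$ is a $\delta$-solution.
\end{lemma}
\begin{proof}
Fix $i$ and drop it from the subscripts of $z$. Since $D_k\ge0$, the third case of \eqref{eq:Q} gives $|z_l|\le1+\eta$ for $l>L$. This holds for every $i$, so $y\in[-2,2]^n$ and $|z_0|\le1+\eta$. For $1\le l\le L$ we have $|z_l|^3\le|z_{l-1}|+\eta$. Thus all coordinates are at most $2$ in absolute value, and $|Q_k(z)|\le513\eta\le\delta^2/4$.

Suppose $g_i(y)>\delta$; the negative case is symmetric. Then $z_0\ge\delta/2$. If $l\le L$ and $z_{l-1}\ge\delta/2$, then $z_l^3\ge z_{l-1}/2$, so $(2z_l)^3\ge2z_{l-1}$. By induction $2z_l\ge\delta^{1/3^l}$, and hence $z_L\in[1/3,2]$.

For $l>L$ put $d_l=|1-z_l|$. Then
\[
d_l\le\frac{(1-z_{l-1})^2}{1+z_{l-1}^2}+\frac{\delta^2}4 .
\]
So $d_{L+1}\le0.45$, and $d_{l+1}\le d_l^2+\delta^2/4$. As $1/4\le0.9^8\le1/2$, induction gives $d_{L+1+k}\le0.9^{2^k}/2$ for $k\le L+3$. In particular $d_{2L+4}\le\delta$.
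\end{proof}

\subsection{Submarkets on two goods}

Fix goods $j,k$, and put $t=p_j/p_k$ and $q=t^r$. Call a rational $s\in[0,1]$ \emph{admissible} if $s=1$ or $(s/(1-s))^{1-\rho}$ is rational. Admissible values are dense. For each of them there is a rational CES utility whose holder divides her income between $j$ and $k$ in the ratio $sq:(1-s)$. Define
\[
u_s(t)=\frac{q}{1+s(q-1)},\qquad v_s(t)=\frac{-t}{1+s(q-1)} .
\]
Such an agent adds $p_ku_s(t)$ to $f_j$ if she owns $1/s$ units of $k$. She adds $p_kv_s(t)$ to $f_j$ if she owns $1/(1-s)$ units of $j$. In both cases she subtracts the same amount from $f_k$.

A \emph{characteristic} is a finite nonnegative rational combination $h$ of functions $u_s$ with $s>0$ and $v_s$ with $s<1$, all $s$ being admissible. \emph{Placing $h$ on $(j,k)$} means adding the corresponding agents. This adds $p_kh(p_j/p_k)$ to $f_j$ and subtracts it from $f_k$. The Taylor coefficients of $h$ at $t=1$ are rational.

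For $0<a<1$, let $\mu_a$ be the probability measure on $(0,1)$ with density proportional to $s^{a-1}(1-s)^{-a}$. Euler's integral gives $\int(1+s(q-1))^{-1}d\mu_a(s)=q^{-a}$. Put $\theta=1/(2r)$. Because $\rho<-1$, we have $0<\theta<1$, and so
\begin{equation}\label{eq:id}
\int u_s(t)\,d\mu_{1-\theta}(s)=\sqrt t,\qquad \int v_s(t)\,d\mu_\theta(s)=-\sqrt t .
\end{equation}

\begin{lemma}\label{lem:jet}
For every $K$ and every rational polynomial $\Pi$, there is a characteristic $h$ with $h(1+x)=\Pi(x)+O(|x|^K)$ as $x\to0$.
\end{lemma}
\begin{proof}
Identify a function with the vector in $\R^K$ of its first $K$ Taylor coefficients at $t=1$. Let $\lambda$ be a linear functional that is nonnegative on all characteristics. By continuity, $\lambda(u_s)\ge0$ and $\lambda(v_s)\ge0$ for all $s\in[0,1]$. Applying $\lambda$ to the sum of the identities \eqref{eq:id} shows that $\lambda(u_s)=0$ for all $s$. But
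\[
\lambda(u_s)=\sum_{i<K}(-s)^i\lambda\big(q(q-1)^i\big),
\]
and the functions $q(q-1)^i$, $i<K$, form a basis. So $\lambda=0$.

The convex cone generated by the characteristics thus lies in no closed half-space through the origin, so it equals $\R^K$. By Carath\'eodory's theorem, a rational vector is a nonnegative combination of linearly independent generators. The generators are rational, so the coefficients are too.
\end{proof}

\begin{lemma}\label{lem:conf}
For every odd $\nu\ge3$ there are a characteristic $h$, containing $u_1$ and $v_0$ with positive coefficients, and an integer $c_\nu$ such that $\kappa_\nu(x)=-h(1+x)$ satisfies
\begin{align*}
x^{\nu+1}\le x\,\kappa_\nu(x)&\le c_\nu x^{\nu+1} &&\text{for }|x|\le1/2,\\
\operatorname{sign}(x)\,\kappa_\nu(x)&\ge\max(1,1+x) &&\text{for }|x|\ge1/2,\ x>-1 .
\end{align*}
\end{lemma}
\begin{proof}
We use Gauss-Radau quadrature \cite[Section 1.4]{Gau}. For $\mu_a$ and an endpoint $s_0\in\{0,1\}$, it provides nodes $s_1,\dots,s_{(\nu-1)/2}\in(0,1)$ and positive weights $w_i$, $i\ge0$, with the following property. For each smooth $\phi$ there is $\xi\in[0,1]$ such that
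\[
\int\phi\,d\mu_a-\sum_{i\ge0}w_i\phi(s_i)=\frac{\phi^{(\nu)}(\xi)}{\nu!}\int(s-s_0)\prod_{i\ge1}(s-s_i)^2\,d\mu_a .
\]
For $\phi(s)=(1+s(q-1))^{-1}$ we have $\phi^{(\nu)}(\xi)/\nu!=-(q-1)^\nu(1+\xi(q-1))^{-\nu-1}$.

Replace the first integral in \eqref{eq:id} by the rule with $s_0=1$, and the second by the rule with $s_0=0$. The sum of the two rules is
\[
h_0(t)=-(q-1)^\nu\big(qE_1(q)+tE_0(q)\big),
\]
where $E_0,E_1$ are positive and have positive limits as $q\to1$. The terms $u_1=1$ and $v_0=-t$ show that $h_0(t)$ has a positive limit as $t\to0$, and that $h_0(t)/t$ has a negative limit as $t\to\infty$. So $h_0$ satisfies the required inequalities up to positive constant factors.

It remains to make the data rational. Measure functions by $\sup_t|h(t)|/(1+t)$ plus the $C^\nu$ norm on $[1/2,3/2]$. Moving the interior nodes to nearby admissible values, and the weights to nearby rationals, changes $h_0$ by arbitrarily little in this norm. Its Taylor coefficients of order below $\nu$ become small rationals. Cancel them with small multiples of $2\nu$ fixed characteristics that have expansions $\pm x^i+O(|x|^\nu)$, given by Lemma~\ref{lem:jet}. The result differs from $h_0(1+x)$ by an arbitrarily small multiple of $|x|^\nu$ for $|x|\le1/2$, and of $2+x$ elsewhere. Multiply it by a large integer.
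\end{proof}

\subsection{Market construction}

From now on take $p_0=1$ and $p_j=1+x_j$. Let $\CX$ be the cube on which all $|x_j|\le1/2$. Set $K=163$ and $\kappa=\kappa_9$. The finitely many characteristics that we use depend only on $\rho$, and are built into the reduction.

Suppose that each variable $x_k$ in a finite set of \emph{core} variables is given a polynomial $P_k$ in the core variables, of degree at most $8$. Two core variables are \emph{neighbors} if, for some $i$, each of them is $x_i$ or occurs in $P_i$. Write $\|x\|_k$ for the largest $|x_j|$ over the neighbors of $x_k$, which include $x_k$.

\begin{lemma}\label{lem:sim}
From the monomials of the $P_k$ and a bound on their coefficients, one can compute an integer $C_0\ge1$ in polynomial time. For any integer $C\ge C_0$, one can then construct in polynomial time a strongly connected $\rho$-CES market, on good $0$, the core goods and some auxiliary goods, with the following properties.
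\begin{enumerate}
\item[(a)] Every equilibrium lies in $\CX$. On the face $x_j=\pm1/2$ of $\CX$ we have $\mp f_j>0$, and $\mp f_j>2C$ if $j$ is a core good.
\item[(b)] Let $x\in\CX$ satisfy $f_v=0$ for all auxiliary goods $v$. Then, for each core good $k$,
\[
|f_k-P_k(x)+3C\kappa(x_k)|\le C\|x\|_k^K .
\]
If moreover all core coordinates vanish, then $x=0$.
\item[(c)] If $P_k(0)=0$ for all $k$, then $x=0$ is an equilibrium.
\end{enumerate}
Each agent owns one good and wants at most two.
\end{lemma}
\begin{proof}
Here $O(\cdot)$ estimates hold throughout $\CX$. Their constants are computable in polynomial time from the data that determine $C_0$, and do not depend on $C$.

Fix characteristics with expansions $\pm x^i+O(|x|^K)$ for $i<K$. Combining them gives two operations. First, placing a characteristic on $(j,0)$ adds to $f_j$ any rational polynomial in $x_j$ of degree below $K$, up to $O(|x_j|^K)$. Second, for distinct $j,k\ge1$, we can add $cx_j$ to $f_k$, for rational $c$ of either sign. To do so, place a characteristic $c+O(|t-1|^K)$ on $(k,j)$. Then use the first operation to add $c(1+x_j)$ to $f_j$ and $-c$ to $f_k$. The resulting errors in $f_j$ and $f_k$ are $O(|x_j|^K+|x_k|^K)$.

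By polarization, $P_k$ is a constant plus a sum of terms $c\,\ell(x)^d$, where $1\le d\le8$ and $\ell$ is a linear form in the variables of $P_k$. Add the constant to $f_k$. For each term create an auxiliary good $v$. Add $\ell(x)-\psi_d(x_v)$ to $f_v$, and $c(x_v-\ell(x))$ to $f_k$. Here $\psi_d$ is the polynomial of degree below $K$ with $\psi_d(0)=0$ and $\psi_d(x)+\psi_d(x)^d=x+O(|x|^K)$. Fix a rational $r_0\in(0,1/2]$ such that $\psi_d'\ge1/4$ on $[-r_0,r_0]$ for all $d\le8$.

Let $S\ge1$ bound the total endowment of the agents added so far. They contribute at most $S\max_ip_i$ in absolute value to each $f_j$. Now add $-\Lambda\kappa_K(x_v)$ to each auxiliary $f_v$ and $-3C\kappa(x_k)$ to each core $f_k$, by placing multiples of the characteristics of Lemma~\ref{lem:conf}. Take $\Lambda\ge2Sr_0^{-K}$ and $C_0\ge2S$. The terms $u_1$ and $v_0$ give arcs between good $0$ and every other good in both directions, so the market is strongly connected.

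If the largest price is $p_j\ge3/2$, then $f_j<0$. If all prices are at most $3/2$ and $p_j\le1/2$, then $f_j>0$. On a face of a core good the margin is at least $3C-3S/2>2C$. This proves (a). At $x=0$ all errors vanish, which gives (c).

For (b), let $v$ belong to a term of $P_k$. Let $m_v$ be the largest absolute value among $x_k$ and the variables of $P_k$. From $f_v=0$ we get $\Lambda|x_v|^K\le3S/2$, so $|x_v|\le r_0$. We also get
\[
|\psi_d(x_v)+\Lambda\kappa_K(x_v)-\ell(x)|\le C_1(|x_v|^K+m_v^K),
\]
where $C_1$ does not depend on $\Lambda$. Choose $\Lambda\ge C_1$. Both $\psi_d(x_v)$ and $\kappa_K(x_v)$ have the sign of $x_v$, so $|x_v|/4\le|\ell(x)|+C_1m_v^K$. Thus $x_v=O(m_v)$, which gives the last assertion of (b). It follows that $\psi_d(x_v)=\ell(x)+O(m_v^K)$, and then
\[
x_v=\ell(x)+\ell(x)^d+O(m_v^K).
\]
So the intended contributions to $f_k$ sum to $P_k(x)+O(\|x\|_k^K)$. The other errors in $f_k$ come from neighbors of $x_k$, or from auxiliary goods $v$ with $m_v\le\|x\|_k$. They too are $O(\|x\|_k^K)$. Take $C_0$ to exceed the implied constant.
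\end{proof}

\subsection{Computing at a small scale}\label{sec:scale}

Let $g$ be a polynomial map of degree at most $7$ with all $|g_i|\le1$ on $[-2,2]^n$. Let $L\ge2$ and $b\ge1$ be integers, and put $m=L+3$ and $\delta=2^{-2^L}$. We arrange the core variables in \emph{levels} $0,\dots,m$.
\begin{itemize}
\item Level $l$ contains a scale variable $e_l$.
\item Level $m$ also contains a variable $X_k$ for each $z_k$ in \eqref{eq:Q}. We write $o_{m,i}$ for the one corresponding to $y_i$.
\item Each level $l<m$ also contains output variables $o_{l,i}$, $i\in[n]$.
\end{itemize}
Their polynomials are
\[
P_{e_0}=R,\quad P_{e_l}=e_{l-1}^2-e_l\ \ (l\ge1),\quad P_{X_k}=e_m^8Q_k(X/e_m),\quad P_{o_{l,i}}=e_l(o_{l+1,i}-e_lo_{l,i})\ \ (l<m).
\]
Here $R$ is either $\eps^9$ or $\eps^9o_{0,i}$ for one index $i$, with $\eps\le1$ chosen below. The levels of neighbors differ by at most one.

The polynomial of an $X$ or $o$ variable of level $l$ is divisible by $e_l$. Choose $C\ge\max(C_0,2)$ so that each such polynomial is at most $C|e_l|$ in absolute value on $\CX$. This choice does not depend on $\eps$. Put
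\[
H=(3c_9+1)C,\qquad\eps=2^{-m-b-20}/H,
\]
and build the market of Lemma~\ref{lem:sim}. It has size polynomial in $L$, $b$ and the size of $g$.

To prove that certain equilibria exist, we shall need to alter these equations. A \emph{modification} replaces $R$ by a continuous function $\tilde R$ on $\CX$ with $|\tilde R|\le\eps^9$. It replaces $g$ by $\tilde g$, which is either $g$ or a continuous map $\R^n\to[-1,1]^n$. The resulting functions $\tilde P_k$ are continuous, with $\tilde P_{X_k}=0$ at $e_m=0$, and they obey the same bounds $C|e_l|$. Put $\tilde f_k=f_k+\tilde P_k-P_k$ for core goods and $\tilde f_v=f_v$ for auxiliary goods. The market itself is the trivial modification.

\begin{lemma}\label{lem:scale}
For every modification, $\tilde f$ has a zero in $\CX$. If $x=0$ is a zero, then $\tilde R(0)=0$. Every other zero in $\CX$ has the following properties.
\begin{enumerate}
\item[(a)] $e_0$ and $e_m$ are nonzero, $\tilde R(x)$ has the sign of $e_0$, and $|\tilde R(x)|\le H|e_0|^9$.
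\item[(b)] $y=(o_{m,i}/e_m)_i$ is a $\delta$-solution for $\tilde g$.
\item[(c)] $|o_{0,i}/e_0-y_i|\le2^{-b}$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $|\tilde P_k-P_k|\le2C$, a zero exists by Lemma~\ref{lem:sim}(a) and the Poincar\'e-Miranda theorem. At any zero, Lemma~\ref{lem:sim}(b) gives
\begin{equation}\label{eq:core}
|\tilde P_k(x)-3C\kappa(x_k)|\le C\|x\|_k^K\qquad\text{for every core good }k .
\end{equation}
This proves the claim about $x=0$. Now let $x\ne0$, so that some core coordinate is nonzero.

\smallskip\emph{Upper bounds.} Give $e_l$ the weight $2^l$, and the other variables of level $l$ the weight $2^l/9$. Denote the weight of $x_k$ by $w_k$, and put
\[
\mu=\max_k|x_k|^{1/w_k}\in(0,1),\qquad\mu_l=\mu^{2^l}.
\]
Neighbors of a level $l$ variable have weight at least $2^l/18$. As $K\ge9\cdot18$, the right side of \eqref{eq:core} is at most $C\mu_l^9$ on level $l$.

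Let $x_k$ attain the maximum, and let $l$ be its level. Then $\mu_l\le|x_k|$, so the right side of \eqref{eq:core} is at most $C|x_k|^9$. If $x_k$ is an $X$ or $o$ variable, then $|\tilde P_k|\le C\mu_l=C|x_k|^9$. This contradicts $|\kappa(x_k)|\ge|x_k|^9$. If $x_k=e_l$ with $l\ge1$, then \eqref{eq:core} gives
\[
|e_l|+2C|e_l|^9\le e_{l-1}^2\le\mu_l=|e_l|,
\]
again a contradiction. So $\mu=|e_0|$. Now \eqref{eq:core} shows that $\tilde R$ has the sign of $e_0$ and that $2C\mu^9\le|\tilde R|\le H\mu^9$. In particular $\mu\le\eps$.

\smallskip\emph{The scales.} For $l\ge1$, \eqref{eq:core} gives $|e_l-e_{l-1}^2|\le H\mu_l^9$. Put $a_0=0$ and $a_l=1-e_l/\mu_l\ge0$. Then $a_l\le2a_{l-1}+H\eps$, so $a_l\le2^lH\eps\le1/2$. Hence $\mu_l/2\le e_l\le\mu_l$ for $l\ge1$, which completes (a). It follows that the right side of \eqref{eq:core} is at most $2^9C|e_l|^9$ on level $l$, and that
\[
|e_{l+1}/e_l^2-1|\le4H\eps\qquad(0\le l<m).
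\]

\smallskip\emph{The computation.} Put $z=X/e_m$ and divide \eqref{eq:core} for $X_k$ by $e_m^8$. This gives
\[
|Q_k(z)-D_kz_k|\le2^9Ce_m,\qquad 0\le D_k\le3Cc_9\,e_mz_k^8,
\]
where $Q$ is formed with $\tilde g$. Lemma~\ref{lem:smooth} applies with
\[
\eta=2^9He_m\le2^9H\eps^{2^m}\le2^{1-2^m}\le2^{-12}\delta^2 .
\]
This proves (b).

\smallskip\emph{The output.} Fix $i$, and put $\omega_l=o_{l,i}/e_l$, so that $|\omega_m|\le2$. Dividing \eqref{eq:core} for $o_{l,i}$ by $|e_l|^3$ gives
\[
\big|(e_{l+1}/e_l^2)\,\omega_{l+1}-(1+D)\omega_l\big|\le2^9H\eps,\qquad0\le D\le H\eps\,\omega_l^8 .
\]
If $|\omega_{l+1}|\le3$, this implies first $|\omega_l|\le4$ and then
\[
|\omega_l-\omega_{l+1}|\le(12+2^9+4^9)H\eps\le2^{-b}/m .
\]
Downward induction on $l$ proves (c).
\end{proof}

\subsection{Results}

\begin{theorem}\label{thm:ces}
For every fixed rational $\rho<-1$, strong approximation of an equilibrium of a strongly connected $\rho$-CES market is \FA-complete. This holds even if each agent owns one good and wants at most two.
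\end{theorem}
\begin{proof}
Membership is proved in \cite{CPY}. For hardness, by Theorem~\ref{thm:EY} and Lemma~\ref{lem:nash}, it suffices to approximate a solution of a quadratic box problem to within $2^{2-b}$. Scale $g$ so that all $|g_i|\le1$ on $[-2,2]^n$.

For all sufficiently small $\delta>0$, every $\delta$-solution is within $2^{-b}$ of a solution. This is a first-order property of $\delta$ with two quantifier blocks. By Lemma~\ref{lem:gap} it holds for $\delta=2^{-2^L}$, where $L$ is a fixed polynomial in the input size.

Build the market of Section~\ref{sec:scale} with $R=\eps^9$. By Lemma~\ref{lem:scale}, every equilibrium has $e_0\ge\eps/H$, and the vector $(o_{0,i}/e_0)_i$ is within $2^{1-b}$ of a solution. The number $\eps/H$ has polynomially many bits, and every price is within a factor $2$ of $p_0$. So polynomially many bits of the normalized equilibrium prices determine these ratios to within $2^{-b}$.
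\end{proof}

\begin{theorem}\label{thm:cesmult}
For every fixed rational $\rho<-1$, deciding whether a strongly connected $\rho$-CES market has more than one equilibrium is \ER-complete.
\end{theorem}
\begin{proof}
Rational powers of positive numbers can be defined by polynomial equations, so the problem is in \ER.

For hardness, take a system of quadratic equations on a cube, translated to have coordinates $u_i\in[-1/2,1/2]$. Replace each of these bounds by an equation $u_i^2+(u_i')^2=1/4$ with a new variable $u_i'$. Let $u\in\R^d$ list all the variables, and let $F(u)$ be the sum of the squares of all the equations. The system is feasible if and only if the quartic $F$ has a real zero. All zeros lie in $[-1/2,1/2]^d$, and $F(u)<1/4$ implies $u\in(-1,1)^d$. By Lemma~\ref{lem:gap} we can compute a polynomially bounded $J\ge1$ such that, if $F$ has no zero, then $F>c:=2^{-2^J}$ on $[-1,1]^d$.

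Put $\Phi(u,c)=F(u)+\frac cd\sum_iu_i^6$. Consider the box problem with variables $c_0,\dots,c_J,u,\varphi$ and
\[
g_{c_0}=\tfrac12-c_0,\qquad g_{c_j}=c_{j-1}^2-c_j,\qquad g_u=-\nabla_u\Phi(u,c_J),\qquad g_\varphi=c_J-\Phi(u,c_J).
\]
Its degree is at most $7$, and every solution has $c_J=c$. Scale $g$ so that its coordinates are at most $1/2$ in absolute value on $[-2,2]^n$, where $n$ counts all the variables. Build the market of Section~\ref{sec:scale} with $b=2$ and $R=\eps^9o_{0,\varphi}$. Take $L$ to be a polynomial in the input size, large enough for the two uses of Lemma~\ref{lem:gap} below. By Lemma~\ref{lem:sim}(c), $x=0$ is an equilibrium.

\smallskip\emph{Suppose $F$ has no zero.} Every solution has $\varphi=-1$. By Lemma~\ref{lem:gap}, every $\delta$-solution has $\varphi\le-1/2$. At an equilibrium $x\ne0$, Lemma~\ref{lem:scale}(b,c) would give $o_{0,\varphi}/e_0<0$, while Lemma~\ref{lem:scale}(a) would give $o_{0,\varphi}/e_0>0$. So the equilibrium is unique.

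\smallskip\emph{Suppose $F$ has a zero.} The coercive function $\Phi=\Phi(\cdot,c)$ has a global minimizer $u^*$. We have $\Phi(u^*)\le c/64$, so $u^*\in(-1,1)^d$. The leading form of $\partial_i\Phi$ is a nonzero multiple of $u_i^5$, so $\Phi$ has finitely many critical points and $u^*$ is a strict local minimum.

Every sufficiently small closed ball $B$ centered at $u^*$ satisfies
\begin{equation}\label{eq:ball}
\nabla\Phi(u)+\lambda(u-u^*)\ne0\qquad\text{for all }u\in B\setminus\{u^*\},\ \lambda\ge0 .
\end{equation}
Otherwise the curve selection lemma gives an analytic arc leaving $u^*$ along which \eqref{eq:ball} fails. The distance from $u^*$ initially increases along the arc, so $\Phi$ is initially non-increasing. This contradicts strictness.

Let $\pi$ be the Euclidean projection onto such a ball $B\subset(-1,1)^d$. Define $\tilde g$ on $[-2,2]^n$ by replacing $g_u$ with
\[
g_u(\pi(u),c_J)+(\pi(u)-u)/8 .
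\]
Extend $\tilde g$ to $\R^n$ by first projecting onto $[-2,2]^n$. Its coordinates are bounded by $1$, and it agrees with $g$ at the points of $[-2,2]^n$ with $u\in B$.

Every solution for $\tilde g$ has $c_J=c$. If $B$ is small, then for this value of $c_J$ the coordinate $\tilde g_{u_i}$ has the sign of $-u_i$ whenever $|u_i|=1$. So a solution has $\tilde g_u=0$. By \eqref{eq:ball} this forces $u=u^*$, and then $\varphi=1$.

By compactness, all sufficiently small $\delta>0$ therefore have the following property: there is a ball $B\subset(-1,1)^d$ such that every $\delta$-solution for the corresponding $\tilde g$ has $u\in B$ and $\varphi\ge1/2$. This property has a formula of polynomial length with two quantifier blocks. The center and radius of $B$ are quantified existentially, and the point and its projection universally. By Lemma~\ref{lem:gap} it holds for $\delta=2^{-2^L}$. Fix such a ball.

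Use the modification given by $\tilde g$ and $\tilde R=\eps^9\max(o_{0,\varphi},\tau)$, where $\tau\in(0,1/2]$ is so small that $\eps(\tau/H)^{1/9}\ge4\tau$. By Lemma~\ref{lem:scale}, $\tilde f$ has a zero $x\ne0$. At this zero $e_0\ge4\tau$ and $o_{0,\varphi}/e_0\ge1/4$, so $\tilde R(x)=R(x)$. The associated $\delta$-solution has $u\in B$, so $\tilde g=g$ there. Hence $f(x)=\tilde f(x)=0$, and $x$ is a second equilibrium.
\end{proof}

\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:main} has no analogue for finite $\rho$. The equilibria of a strongly connected CES market form the zero set of a real analytic map on the open simplex. By Sullivan's theorem \cite{Sul}, the link of each point of a real analytic set has even Euler characteristic. Such a set cannot be homeomorphic to $[0,1]$, which is the solution set of the box problem with $n=1$ and $g=0$. The Leontief construction escapes this obstruction by using prices equal to zero.

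This argument does not exclude a many-to-one reduction. It remains open whether the real-valued CES problem is FIXP-hard under separable linear reductions. We also do not know whether Theorems~\ref{thm:ces} and~\ref{thm:cesmult} hold for strictly positive endowments. Our proof uses the fact that each agent's income depends on the price of a single good, which keeps the scales apart.

\begin{thebibliography}{99}\small
\bibitem{AD} K. Arrow and G. Debreu. Existence of an equilibrium for a competitive economy. \emph{Econometrica} 22, 1954.
\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, 2nd edition, 2006.
\bibitem{CPY} X. Chen, D. Paparas and M. Yannakakis. The complexity of non-monotone markets. \emph{J. ACM} 64, 2017.
\bibitem{CMPV} B. Codenotti, B. McCune, S. Penumatcha and K. Varadarajan. Market equilibrium for CES exchange economies: existence, multiplicity, and computation. FSTTCS 2005.
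\bibitem{CSVY} B. Codenotti, A. Saberi, K. Varadarajan and Y. Ye. Leontief economies encode nonzero sum two-player games. SODA 2006.
\bibitem{EY} K. Etessami and M. Yannakakis. On the complexity of Nash equilibria and other fixed points. \emph{SIAM J. Comput.} 39, 2010.
\bibitem{FHHH} A. Filos-Ratsikas, K. A. Hansen, K. H{\o}gh and A. Hollender. FIXP-membership via convex optimization: games, cakes, and markets. arXiv:2111.06878.
\bibitem{GMV} J. Garg, R. Mehta and V. V. Vazirani. Dichotomies in equilibrium computation and membership of PLC markets in FIXP. \emph{Theory of Computing} 12, 2016.
\bibitem{GMVY} J. Garg, R. Mehta, V. V. Vazirani and S. Yazdanbod. Settling the complexity of Arrow-Debreu markets under Leontief and PLC utilities, using the classes FIXP and \ER. arXiv:1411.5060; preliminary version in STOC 2017.
\bibitem{GV} J. Garg and V. V. Vazirani. On computability of equilibria in markets with production. SODA 2014.
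\bibitem{Gau} W. Gautschi. \emph{Orthogonal Polynomials: Computation and Approximation}. Oxford University Press, 2004.
\bibitem{Gj} S. Gjerstad. Multiple equilibria in exchange economies with homothetic, nearly identical preferences. Discussion paper, University of Minnesota, 1996.
\bibitem{LTY} Z. Liu, Y. Tao and Y. Yan. Settling the complexity of Hylland-Zeckhauser equilibria. arXiv:2606.06317.
\bibitem{Man} R. Mantel. Homothetic preferences and community excess demand functions. \emph{J. Econ. Theory} 12, 1976.
\bibitem{Max} R. Maxfield. General equilibrium and the theory of directed graphs. \emph{J. Math. Econ.} 27, 1997.
\bibitem{MS} T. Miltzow and R. Schmiermann. On classifying continuous constraint satisfaction problems. FOCS 2021.
\bibitem{SS} M. Schaefer and D. \v{S}tefankovi\v{c}. Fixed points, Nash equilibria, and the existential theory of the reals. \emph{Theory Comput. Syst.} 60, 2017.
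\bibitem{Shi} N. Shimizu. FIXP-completeness in second-price auctions. arXiv:2611.00543.
\bibitem{Sul} D. Sullivan. Combinatorial invariants of analytic spaces. \emph{Proceedings of Liverpool Singularities Symposium I}, Springer, 1971.
\end{thebibliography}
\end{document}
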